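\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\CR}{\bar{\partial}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Floer strips using a convex weight]{Floer strips for Hamiltonian PDE\\ using a convex weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A time-periodic nonlinear Schr\"odinger equation of convolution type defines a time-one map of projective Hilbert space. A theorem of Fabert says that, for admissible kernels and small Hofer norm, the plane waves are joined by Floer strips to infinitely many different fixed points of this map. We give a short proof, based on one integration by parts and the contraction principle, which needs no bound on the Hofer norm. Our strips end at plane waves annihilated by the convolution. An example shows that, under the hypotheses of the theorem, the convolution may annihilate every fixed point.
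\end{abstract}

\maketitle
\tableofcontents

\section{The Schr\"odinger equation as a Hamiltonian PDE}

Light pulses in optical fibres and the mean field of a Bose gas are both modelled by nonlinear Schr\"odinger equations. These are Hamiltonian systems with infinitely many degrees of freedom, so one may ask which theorems of symplectic topology remain true for them; see \cite{K} for the case of non-squeezing. The present paper concerns the Arnold conjecture, in the setting of Fabert's article \cite{Fa1}.

The phase space is $\IH=L^2(S^1,\IC)$ with $S^1=\IR/2\pi\IZ$. We write $\|\cdot\|$ for its norm and $\langle\cdot,\cdot\rangle$ for the real part of its Hermitian product; gradients refer to the latter. The plane waves $e_j(x)=(2\pi)^{-1/2}e^{ijx}$, $j\in\IZ$, form a unitary basis, and $\hat u(j)$ denotes the coefficients of $u$ in this basis. A time-dependent function $F_t$ on $\IH$ determines the equation
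\begin{equation}\label{nls}
i\del_t u=-\Delta u+\nabla F_t(u).
\end{equation}
Define a unitary group by $U_te_j=e^{ij^2t}e_j$. The substitution $v=U_tu$ turns \eqref{nls} into
\begin{equation}\label{ode}
i\del_t v=\nabla G_t(v),\qquad G_t=F_t\circ U_{-t}.
\end{equation}
The projective space $\IP(\IH)$ is the quotient of the unit sphere by $U(1)$, with the quotient (Fubini--Study) metric. The point represented by $v\neq0$ is written $[v]$.

\section{Nonlinearities of convolution type}

Let $\psi\in C^\infty(S^1,\IR)$, and let $f$ be a smooth real function on $[0,\infty)\times S^1\times\IR$ which is one-periodic in the last variable. Put $Ku=u*\psi$.

\begin{definition}[\cite{K}, \cite{Fa1}]
Equation \eqref{nls} is \emph{of convolution type} if
\[
F_t(u)=\frac12\int_0^{2\pi}f\big(|Ku(x)|^2,x,t\big)\,dx .
\]
\end{definition}

The operator $K_t=KU_{-t}$ is convolution with $U_{-t}\psi$. As $\psi$ is smooth, $K_t$ depends smoothly on $t$ as a bounded operator $\IH\to C^0(S^1,\IC)$. Hence $G$ is smooth, and its derivatives are bounded on bounded subsets of $\IR\times\IH$. Since $G_t$ is $U(1)$-invariant, \eqref{ode} preserves the norm and commutes with $U(1)$. So \eqref{nls} defines a global flow $\phi_t$ on $\IP(\IH)$. We also write $G_t$ for the induced function on $\IP(\IH)$.

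We shall work in homogeneous coordinates. For $v\neq0$ put
\begin{equation}\label{Y}
Y_t(v)=\|v\|\,\nabla G_t\Big(\frac{v}{\|v\|}\Big)
=K_t^*\Big(\del_1f\Big(\frac{|K_tv|^2}{\|v\|^2},\,\cdot\,,t\Big)K_tv\Big).
\end{equation}
The letter $d$ denotes derivatives with respect to $v$.

\begin{proposition}\label{lift}
The vector field $Y$ has the following properties.
\begin{itemize}
\item[i)] It is smooth, $Y_t(cv)=cY_t(v)$ for $c\in\IC\setminus\{0\}$, and $Y_{t+1}(U_1v)=U_1Y_t(v)$. Moreover $\|\del_t^ad^bY_t(v)\|\le C_{a,b}\|v\|^{1-b}$ for all $a,b\ge0$.
\item[ii)] The holomorphic map $v\mapsto[v]$ sends $Y_t$ to the gradient of $G_t$ on $\IP(\IH)$.
\item[iii)] Suppose that $\hat\psi(m)=0$. Then $[e_m]$ is a fixed point of $\phi_1$, the values of $Y_t$ are orthogonal to $\IC e_m$, $Y_t(e_m)=0$, and $dY_t(e_m)$ is symmetric.
\end{itemize}
\end{proposition}

\begin{proof}
i) Smoothness and the two identities follow from \eqref{Y} and $K_{t+1}=K_tU_{-1}$. The bounds hold for $\|v\|=1$ and $t\in[0,1]$, and the identities extend them to all $v$ and $t$.

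ii) For $\|v\|=1$, the vector $Y_t(v)$ differs from the horizontal lift of that gradient by an element of $\IC v$, which is the kernel of the differential of the projection. The general case follows by homogeneity.

iii) We have $K_te_m=0$. By \eqref{Y}, the values of $Y_t$ are therefore orthogonal to $\IC e_m$, and $Y_t(e_m)=0$. Also $dY_t(e_m)=K_t^*\,\del_1f(0,\cdot,t)\,K_t$ is symmetric. Finally $v\equiv e_m$ solves \eqref{ode}, so $u=e^{-im^2t}e_m$ solves \eqref{nls}.
\end{proof}

In \cite{Fa1} the kernel is subject to the following condition.

\begin{definition}
The kernel $\psi$ is \emph{admissible} if, for some $\delta>0$, the coefficient $\hat\psi(j)$ vanishes for all $j$ with $|e^{ij^2}-1|<\delta$.
\end{definition}

By Weyl's theorem \cite{W}, the sequence $(\alpha j^2)_{j\ge1}$ is equidistributed modulo $1$ for every irrational $\alpha$. With $\alpha=1/2\pi$ we see that an admissible kernel has $\hat\psi(m)=0$ for infinitely many $m>0$. This is our only use of admissibility.

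\section{Statement of the main theorem}

Every Hamiltonian diffeomorphism of $\CP^k$ has at least $k+1$ fixed points \cite{Fo}. On $\IP(\IH)$ the free equation has the infinitely many fixed points $u_n^0=[e_n]$, $n\in\IN$. We prove the following result about the nonlinear equation.

\begin{theorem}\label{main}
Assume that $\psi$ is admissible, or merely that $\hat\psi(m)=0$ for infinitely many $m>0$. Then for every $n\in\IN$ there are a fixed point $u^1_n$ of $\phi_1$ and a Floer strip $\tilde u_n$ connecting $u^0_n$ to $u^1_n$. The points $u^1_n$, $n\in\IN$, are pairwise different.
\end{theorem}

Here is the meaning of the terms. Fix any smooth function $\varphi$ with $\varphi(s)=0$ for $s\le-1$ and $\varphi(s)=1$ for $s\ge0$, and let $\CR=\del_s+i\del_t$. A \emph{Floer strip} is a smooth map $\tilde u:\IR\times[0,1]\to\IP(\IH)$ with
\begin{equation}\label{floer}
\CR\tilde u=\varphi(s)\nabla G_t(\tilde u),\qquad \tilde u(s,1)=U_1\tilde u(s,0).
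\end{equation}
By \eqref{ode}, a fixed point $p$ of $\phi_1$ can be identified with the path $t\mapsto U_t\phi_t(p)$, which solves \eqref{floer} where $\varphi=1$. The strip \emph{connects} $u^0_n$ to $u^1_n$ if $\tilde u(s,\cdot)$ converges uniformly to $u^0_n$ as $s\to-\infty$ and to the path of $u^1_n$ as $s\to+\infty$. In \cite{Fa1} the group $U_t$ is called $\phi^0_t$. Our proof is unchanged if $j^2$ is replaced by $-j^2$ or $f$ by a constant multiple, so sign conventions and the scale of the metric do not matter.

Theorem \ref{main} contains the main theorem of \cite{Fa1} (Theorem 3.4 there). That theorem also assumes that the Hofer norm
\[
|||F|||=\int_0^1\Big(\sup_{\|u\|=1}F_t(u)-\inf_{\|u\|=1}F_t(u)\Big)\,dt
\]
is less than $\pi/4$. It asks for convergence only along sequences of values of $s$, and for distinctness only when $n\ge4$.

Our points $u^1_n$ are plane waves $[e_m]$ with $\hat\psi(m)=0$. Call the fixed points in $\IP(\ker K)$ \emph{trivial}. That they exist is immediate and is noted in \cite[Remark 4.5]{Fa1}, so the work lies in constructing the strips. When $\hat\psi$ has finite nonempty support, \cite{Fo} gives nontrivial fixed points as well. The theorem of \cite{Fa1} does not assert that the $u^1_n$ are nontrivial, and no proof can add this assertion: Proposition \ref{example} gives an equation which satisfies all its hypotheses and has only trivial fixed points. Our strips have finite energy. We do not claim the energy bound $2|||F|||$, which occurs in intermediate steps of \cite{Fa1} but is not part of the theorem.

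\begin{remark}
The relation to earlier work is as follows.
\begin{itemize}
\item[i)] The argument in \cite{Fa1} starts from moduli spaces of Floer strips in $\CP^{2k}$ and passes to infinite dimensions by non-standard analysis and bubbling analysis.
\item[ii)] The closest later work is \cite{Fa2}, where the conclusion is stated for arbitrary smooth kernels and $|||F|||<\pi/2$. That paper replaces non-standard analysis by an infinite-dimensional Gromov--Floer compactness argument and a Diophantine estimate for $\pi$; see \cite{FL} for linear phase spaces. We use none of these results. We make no claim about kernels with only finitely many vanishing coefficients, which are never admissible.
\item[iii)] Solving a $\CR$-equation by duality with a convex weight is H\"ormander's method \cite{H}. The integration by parts in Lemma \ref{estimate} is of the kind used by Agmon and Nirenberg \cite{AN}. Correcting an approximate solution by a right inverse and a contraction is familiar from gluing \cite{MS}. The Baire argument in the appendix is an instance of the work of Gordon \cite{Go} and of del Rio, Makarov and Simon \cite{RMS}.
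\end{itemize}
\end{remark}

The idea of the proof is visible for $f=0$. For every negative $\lambda\in n^2-m^2+2\pi\IZ$, the map
\[
(s,t)\mapsto\big[e_m+\eps\,e^{\lambda(s+it)}e_n\big]
\]
is a strip from $[e_n]$ to $[e_m]$. If $\eps$ is small, it is already close to $[e_m]$ when $\varphi$ is switched on. For general $f$ it therefore suffices to control the linearization at $[e_m]$. Small divisors prevent this operator from being Fredholm, but we only need a right inverse. Taking $\lambda$ very negative leaves room for a logarithmically convex weight, and the convexity provides one.

Section 4 constructs the right inverse and Section 5 proves the theorem. The appendix contains the example and is not used in the proof.

\section{The linearized Floer equation in a weighted space}

Fix integers $m\neq n$ with $\hat\psi(m)=0$. Let $\IH_m$ be the orthogonal complement of $\IC e_m$, and let $V$ be the unitary operator $e^{-im^2}U_1$ on $\IH_m$. For $w\in\IH_m$ write
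\[
Z_t(w)=Y_t(e_m+w)=A_tw+N_t(w),\qquad A_t=dZ_t(0).
\]
We apply Proposition \ref{lift}, noting that $\|e_m+w\|\ge1$. It shows that $Z_t$ maps $\IH_m$ to itself, that $Z_{t+1}(Vw)=VZ_t(w)$, and that the operators $A_t$ are symmetric and uniformly bounded. Since $Z_t(0)=0$ and $dZ_t$, $d^2Z_t$ are bounded, we also have
\begin{equation}\label{quadratic}
\begin{gathered}
\|Z_t(w)\|\le C\|w\|,\\
\|N_t(w)-N_t(w')\|\le C\big(\|w\|+\|w'\|\big)\|w-w'\|.
\end{gathered}
\end{equation}

Call a map $w:\IR^2\to\IH_m$ \emph{twisted} if $w(s,t+1)=Vw(s,t)$. If $w$ is smooth and twisted and solves
\begin{equation}\label{chart}
\CR w=\varphi(s)Z_t(w),
\end{equation}
then $[e_m+w]$ is a Floer strip, by Proposition \ref{lift} ii).

Let $L^p$ and $H^1$ be the Lebesgue and Sobolev spaces of twisted maps. Their norms $\|\cdot\|_p$ and $\|\cdot\|_{1,2}$, and the real $L^2$-product $(\cdot,\cdot)$, are taken over $\IR\times[0,1]$. We need two standard facts. First, the scalar Sobolev inequality applied to the function $\|r(s,t)\|$ gives $\|r\|_4\le C\|r\|_{1,2}$. Second, if $r\in L^2$ and $\CR r\in L^2$ weakly, then $r\in H^1$ and
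\begin{equation}\label{plancherel}
\|\del_sr\|_2^2+\|\del_tr\|_2^2=\|\CR r\|_2^2 .
\end{equation}
To see this, take the Fourier transform in $s$, with dual variable $\sigma$, and expand in the unitary basis $e^{i\omega t}e_j$, where $j\ne m$ and $\omega\in j^2-m^2+2\pi\IZ$. Then $\CR$ becomes multiplication by $i\sigma-\omega$.

We now choose the weight. Let $c=\sup_{s,t}|\varphi'(s)|\,\|A_t\|$ and $M=4+12c$. Fix $\lambda\in n^2-m^2+2\pi\IZ$ with $\lambda\le-M-1$, and put
\[
\rho(s)=e^{\lambda s}(1+e^s)^M,\qquad
\beta(s)=\frac{\rho'(s)}{\rho(s)}=\lambda+\frac{Me^s}{1+e^s}.
\]
The function $\beta$ is bounded, and $\beta'(s)\ge\frac M4e^{-|s|}=(1+3c)e^{-|s|}$. As $\varphi'$ vanishes outside $[-1,0]$ and $3>e$, we get
\begin{equation}\label{convex}
\beta'(s)-\varphi'(s)A_t\ge e^{-|s|}
\end{equation}
as symmetric operators. The linearized operator, conjugated by $\rho$, is
\[
L=\rho^{-1}(\CR-\varphi A)\rho=\del_s+B,\qquad B=i\del_t-\varphi(s)A_t+\beta(s).
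\]
Put $\|g\|_*=\|e^{|s|/2}g\|_2$.

\begin{proposition}\label{inverse}
There is a real linear map $Q$ which assigns to every twisted $g$ with $\|g\|_*<\infty$ a map $Qg\in H^1$ such that $LQg=g$ and $\|Qg\|_{1,2}\le C\|g\|_*$.
\end{proposition}

By a test map we mean a smooth twisted map which vanishes for large $|s|$. Since $V$ is unitary, integration by parts in $t$ produces no boundary terms. Thus $B$ is symmetric for each fixed $s$, and the formal adjoint of $L$ is $L^*=-\del_s+B$.

\begin{lemma}\label{estimate}
Every test map $y$ satisfies $\|e^{-|s|/2}y\|_2\le\|L^*y\|_2$.
\end{lemma}

\begin{proof}
Integrating $\frac{d}{ds}\int_0^1\langle y,By\rangle\,dt$ over $\IR$ gives
\[
0=2(\del_sy,By)+\big(y,(\beta'-\varphi'A)y\big).
\]
Therefore
\[
\|L^*y\|_2^2=\|\del_sy\|_2^2+\|By\|_2^2+\big(y,(\beta'-\varphi'A)y\big),
\]
and the claim follows from \eqref{convex}.
\end{proof}

\begin{proof}[Proof of the proposition]
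By the lemma, $|(g,y)|\le\|g\|_*\|L^*y\|_2$ for all test maps $y$. So $L^*y\mapsto(g,y)$ is a well-defined functional of norm at most $\|g\|_*$ on the subspace of $L^2$ formed by the maps $L^*y$. Let $r=Qg$ be its Riesz representative in the closure of that subspace. Then $r$ depends linearly on $g$, we have $\|r\|_2\le\|g\|_*$, and $Lr=g$ weakly. The last equation reads $\CR r=g+(\varphi A-\beta)r$, so \eqref{plancherel} gives the $H^1$-bound.
\end{proof}

\section{Floer strips in projective Hilbert space}

We keep the notation of Section 4. Constants $C$ will not depend on $\eps$.

\begin{proposition}\label{strip}
If $\hat\psi(m)=0$ and $n\ne m$, then there is a Floer strip $\tilde u$ which connects $[e_n]$ to $[e_m]$ and has finite energy $\int_{\IR\times[0,1]}\|\del_s\tilde u\|^2$.
\end{proposition}

We look for a solution of \eqref{chart} of the form
\begin{equation}\label{ansatz}
w=\eps\rho\,(r_0+r),\qquad r_0(s,t)=(1+e^s)^{-M}e^{i\lambda t}e_n,\qquad r\in H^1 .
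\end{equation}
Note that $\rho r_0=e^{\lambda(s+it)}e_n$ is twisted and holomorphic, and that $\|r_0\|\le1$ everywhere. The choices of $M$ and $\lambda$ give
\begin{equation}\label{decay}
\rho(s)+\|r_0(s,t)\|\le Ce^{-s}\qquad\text{for } s\ge-1 .
\end{equation}

\begin{lemma}\label{contraction}
For small $\eps>0$, equation \eqref{chart} has a weak solution of the form \eqref{ansatz}.
\end{lemma}

\begin{proof}
Since $\CR(\rho r_0)=0$, equation \eqref{chart} is equivalent to $Lr=g(r)$, where
\[
g(r)=\varphi Ar_0+\frac{\varphi}{\eps\rho}\,N\big(\eps\rho\,(r_0+r)\big).
\]
This map vanishes for $s\le-1$. For $s\ge-1$, \eqref{quadratic} gives the pointwise bounds
\begin{align*}
\|g(0)\|&\le C\|r_0\|,\\
\|g(r)-g(r')\|&\le C\eps\rho\,\big(1+\|r\|+\|r'\|\big)\|r-r'\| .
\end{align*}
We multiply by $e^{|s|/2}$ and take $L^2$-norms. Using \eqref{decay}, H\"older's inequality, the embedding $H^1\subset L^4$ and Proposition \ref{inverse}, we find a constant $R>0$, independent of $\eps$, with
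\begin{align*}
\|Qg(0)\|_{1,2}&\le R,\\
\|Qg(r)-Qg(r')\|_{1,2}&\le R\,\eps\,\big(1+\|r\|_{1,2}+\|r'\|_{1,2}\big)\|r-r'\|_{1,2}.
\end{align*}
If $R\eps(1+4R)\le\frac12$, then $r\mapsto Qg(r)$ is a contraction of the closed ball of radius $2R$ in $H^1$. Its fixed point solves $Lr=g(r)$.
\end{proof}

Fix such an $\eps$ and such a solution.

\begin{lemma}\label{regular}
The map $w$ is smooth, and $r(s,t)\to0$ uniformly in $t$ as $|s|\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $w\in H^k_{\loc}(\IR^2,\IH_m)$, as is the case for $k=1$. By the chain rule, a derivative of $Z_t(w)$ of order at most $k$ is a sum of terms
\[
(\del_t^ad^bZ_t)(w)\,(\del^{\alpha_1}w,\dots,\del^{\alpha_b}w),\qquad |\alpha_i|\ge1,\quad \textstyle\sum_i|\alpha_i|\le k .
\]
By Proposition \ref{lift} i), the coefficient is $O(1+\|w\|)$ if $b=0$ and bounded if $b\ge1$. If $b\ge2$, then every factor $\del^{\alpha_i}w$ lies in $H^1_{\loc}$, hence in $L^p_{\loc}$ for all $p<\infty$. So all terms lie in $L^2_{\loc}$, and $\CR w\in H^k_{\loc}$ by \eqref{chart}. Cutting off and applying Plancherel's theorem on $\IR^2$ gives $w\in H^{k+1}_{\loc}$. By induction $w$ is smooth, and so is $r$.

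Next, $\CR r=-\beta r+\varphi Z(w)/(\eps\rho)$. By \eqref{quadratic} we thus have
\[
\|\CR r\|\le C\big(\|r\|+|\varphi|\,\|r_0\|\big)
\]
pointwise, so both $r$ and $\CR r$ lie in $L^4$. Let $D$ be the unit disc about $(s,t)$. Apply the Cauchy--Pompeiu formula to $r$ times a cut-off function supported in $D$. As the kernel $1/z$ lies in $L^{4/3}_{\loc}$, we obtain
\[
\|r(s,t)\|\le C\big(\|r\|_{L^4(D)}+\|\CR r\|_{L^4(D)}\big).
\]
The right-hand side tends to zero, uniformly in $t$, as $|s|\to\infty$.
\end{proof}

\begin{proof}[Proof of the proposition]
By the two lemmas, $\tilde u=[e_m+w]$ is a Floer strip. As $s\to+\infty$, we have $w\to0$ by \eqref{decay}, so $\tilde u\to[e_m]$. As $s\to-\infty$, the weight $\rho$ grows exponentially, and
\[
\tilde u=[v]\quad\text{with}\quad v=(\eps\rho)^{-1}e_m+r_0+r,\qquad v-e^{i\lambda t}e_n\to0 .
\]
Hence $\tilde u\to[e_n]$. Both limits are uniform in $t$. Finally, $\|\del_s\tilde u\|\le\|\del_sw\|$ for $s\ge0$, and $\|\del_s\tilde u\|\le2\|\del_sv\|$ for very negative $s$. Since $r\in H^1$, both right-hand sides are square integrable on these ends.
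\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose integers $0<m_0<m_1<\dots$ with $\hat\psi(m_n)=0$, and put $u^1_n=[e_{m_n}]$. These points are pairwise different, and they are fixed by $\phi_1$ by Proposition \ref{lift} iii). Since $m_n>n$, Proposition \ref{strip} connects $u^0_n$ to $u^1_n$.
\end{proof}

\section{Appendix: An equation with only trivial fixed points}

\begin{proposition}\label{example}
For every $\eta\in(0,\frac12)$ there are an admissible kernel $\psi\neq0$ and a function $f$ with $|||F|||\le2\eta$ such that every fixed point of $\phi_1$ lies in $\IP(\ker K)$.
\end{proposition}

Let $\Sigma=\{\theta\in\IR:\cos\theta\le0\}$. We shall reduce the proposition to the following lemma, whose proof follows the idea of \cite{Go} and \cite{RMS}.

\begin{lemma}\label{baire}
Let $d_1,d_2,\dots$ be distinct interior points of $\Sigma$ which are dense in $\Sigma$, and let $\gamma_j$ be the distance from $d_j$ to $\IR\setminus\Sigma$. Let $b_j>0$ satisfy $\sum_jb_j^2/\gamma_j<1$. Define a self-adjoint operator $J$ on sequences $a=(a_0,a_1,\dots)\in\ell^2$ by
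\[
(Ja)_0=(9+\tau)a_0+\sum_{j\ge1}b_ja_j,\qquad (Ja)_j=d_ja_j+b_ja_0\quad(j\ge1).
\]
Then $J$ has no eigenvalue for all $\tau\in(0,\frac14)$ outside a meagre set.
\end{lemma}

\begin{proof}
As $\gamma_j\le\pi/2$, the sequence $(b_j)$ is square summable, so $J$ is a bounded perturbation of a diagonal operator. Suppose that $Ja=\theta a$ with $a\ne0$. If $a_0=0$, then exactly one $a_j$ is nonzero, because the $d_j$ are distinct. This contradicts the equation for $(Ja)_0$. So we may take $a_0=1$. Then $\theta\ne d_j$ for all $j$, and
\[
\xi(\theta):=\Big(\frac{b_j}{\theta-d_j}\Big)_{j\ge1}\in\ell^2,\qquad
\tau=\Gamma(\theta):=\theta-9-\sum_{j\ge1}\frac{b_j^2}{\theta-d_j}.
\]
If $\theta\notin\Sigma$, then the sum has modulus less than $1$, whereas $|\theta-9-\tau|>1$ because $[8,\frac{41}4]\subset\Sigma$. Hence $\theta\in\Sigma$.

Cover real $\ell^2$ by countably many closed balls $\mathcal B$ of diameter $1$, and let
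\[
S_{\mathcal B}=\big\{\theta\in\Sigma\setminus\{d_1,d_2,\dots\}:\ \xi(\theta)\in\mathcal B\big\}.
\]
This set has positive distance from each $d_j$, and it is closed by Fatou's lemma. It contains no interval, since the $d_j$ are dense in $\Sigma$. For $\theta,\theta'\in S_{\mathcal B}$ we have
\[
\Gamma(\theta)-\Gamma(\theta')=(\theta-\theta')\big(1+\langle\xi(\theta),\xi(\theta')\rangle\big).
\]
The last factor is bounded. It is at least $\frac12$, because $2\langle\xi,\xi'\rangle\ge-\|\xi-\xi'\|^2\ge-1$. So $\Gamma$ is bi-Lipschitz on $S_{\mathcal B}$, and $\Gamma(S_{\mathcal B})$ is closed and contains no interval. Every $\tau$ for which $J$ has an eigenvalue lies in one of these countably many sets.
\end{proof}

\begin{proof}[Proof of the proposition]
Let $I_1,I_2,\dots$ list the open intervals in $\Sigma$ with rational endpoints, each once with an even and once with an odd index. Put $n_0=3$ and $l_0=0$. By Weyl's theorem we can choose integers $n_j\ge4n_{j-1}$ and $l_j$ such that $n_j^2-(-1)^j2\pi l_j\in I_j$ for $j\ge1$. Next choose $0<k_j<\eta e^{-n_j}$ such that these inclusions persist when $k_j^2$ is added, and such that the numbers $n_j^2+k_j^2$ are distinct modulo $2\pi$. Then each of the two sequences
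\[
d_j^\pm=n_j^2+k_j^2\mp2\pi l_j\qquad(j\ge1)
\]
satisfies the hypothesis of the lemma, with the same numbers $\gamma_j$. Choose $0<b_j<k_je^{-n_j-|l_j|}$ with $\sum_jb_j^2/\gamma_j<1$. By the lemma and Baire's theorem there is $k_0\in(0,\eta)$ such that, for $\tau=k_0^2$, neither of the resulting operators $J_\pm$ has an eigenvalue. Define
\begin{gather*}
\psi(x)=\frac1\pi\sum_{j\ge0}k_j\cos(n_jx),\qquad f(\sigma,x,t)=W(x,t)\,\sigma,\\
W(x,t)=1+2\sum_{j\ge1}\frac{b_j}{k_0k_j}\cos\big((n_j-n_0)x-2\pi l_jt\big).
\end{gather*}
These functions are smooth. The kernel is admissible with $\delta=1$, because $\cos(n_j^2)<0$ for all $j\ge0$. We have $Ke_{\pm n_j}=k_je_{\pm n_j}$, and $K$ annihilates all other plane waves. Equation \eqref{nls} becomes the linear equation $i\del_tu=-\Delta u+KWKu$.

Let $p,q\in\{\pm n_0,\pm n_1,\dots\}$ be distinct, with $\max(|p|,|q|)=n_i$. Then $|p-q|$ lies in $[\frac34n_i,n_i)$ if $p$ and $q$ have the same sign, and in $(n_i,2n_i]$ otherwise. All these intervals are disjoint. Hence $p-q=n_j-n_0$ with $j\ge1$ only for $(p,q)=(n_j,n_0)$ and $(p,q)=(-n_0,-n_j)$. It follows that the equation preserves the splitting $\IH=\ker K\oplus\IH_+\oplus\IH_-$, where $\IH_\pm$ is the closed span of the vectors $e_{\pm n_j}$, $j\ge0$. On $\IH_\pm$ the operator $KWK$ has diagonal entries $k_j^2$, and its only other nonzero entries have modulus $b_j$ and link $e_{\pm n_0}$ with $e_{\pm n_j}$. Thus $\|KWK\|\le\eta^2+\sum_jb_j\le2\eta$. So $|F_t|\le\eta$ on the unit sphere, and $|||F|||\le2\eta$.

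On $\IH_\pm$ the substitution
\[
u=\sum_{j\ge0}a_j(t)\,e^{\mp2\pi il_jt}e_{\pm n_j}
\]
turns the equation into $i\dot a=J_\pm a$. As the $l_j$ are integers, the time-one map on $\IH_\pm$ is $e^{-iJ_\pm}$. It has no eigenvector, since the spectral measure of $J_\pm$ at such a vector would be carried by a countable set and so would have an atom. A fixed point of $\phi_1$ is represented by an eigenvector of the time-one map on $\IH$. Its components in $\IH_+$ and $\IH_-$ must therefore vanish.
\end{proof}

\end{document}
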